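# A short proof that spanning forests take O(log d + log log n) parallel time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Yang recently showed that an ARBITRARY CRCW PRAM with $O(m+n)$ processors can compute a rooted spanning forest of depth $2^{O(\log d+\log\log n)}$ in $O(\log d+\log\log n)$ time, where $d$ is the largest diameter of a component. Their proof extends the connectivity algorithm of Liu, Tarjan and Zhong and imports its analysis. We prove the theorem from scratch with a simpler algorithm and three short lemmas. The only probabilistic tools are Markov's inequality and the union bound. The proof also gives the Liu–Tarjan–Zhong connectivity theorem, and it sharpens $\log\log n$ to $\log\log_{2+m/n}n$ for spanning forests.

## 1. Introduction

Let $G$ be an undirected graph with vertices $1,\dots,n$ and an array of $m=n^{O(1)}$ edges, possibly parallel. Let $d\ge 1$ bound the diameter of every component. A *rooted spanning forest* has one root in each component and gives every other vertex an input edge to its parent.

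We use the model of [LLY26], the randomized ARBITRARY CRCW PRAM. Words have $O(\log n)$ bits, and each processor has $O(1)$ private words. When several processors write to one cell, an arbitrary one succeeds. The winner may be chosen by an adversary who sees the whole past.

Logarithms are binary. We assume that $n$ exceeds a suitable constant, since smaller inputs can be solved sequentially. Put
$$M=m+n,\qquad \lambda=\max\{1,\ \log\log_{2+m/n}n\}=O(\log\log n).$$

**Theorem.** *There is an algorithm using $O(m+n)$ processors that, with probability at least $1-(M\log n/n)^{-1/101}$, runs in $O(\log d+\lambda)$ time and outputs a rooted spanning forest of $G$ of depth $2^{O(\log d+\lambda)}$. The algorithm does not need to know $d$, and it never outputs an incorrect forest.*

The success probability is the "good probability" $1-1/\mathrm{poly}(M\log n/n)$ of [LTZ20, LLY26]. Running a constant number of independent copies replaces $1/101$ by any desired constant. The Theorem therefore contains the main result of Liu, Liu and Yang [LLY26, Theorem 1], which is the same statement with $\log\log n$ in place of $\lambda$.

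### Previous results

Classical PRAM algorithms find components and spanning forests in $O(\log n)$ time [SV82, HZ01].

In the stronger MPC model, Andoni, Song, Stein, Wang and Zhong [ASSWZ18] solved both problems in $O(\lambda\log d)$ rounds. Behnezhad, Dhulipala, Esfandiari, Łącki and Mirrokni [BDELM19] improved connectivity to $O(\log d+\lambda)$ rounds. Coy and Czumaj [CC22] derandomized these results.

On the PRAM, Liu, Tarjan and Zhong [LTZ20] obtained $O(\log d+\lambda)$ time for connectivity and $O(\lambda\log d)$ time for spanning forests.

The additive bound for spanning forests is due to [LLY26], and theirs is the only earlier proof I know. It runs the fast algorithm of [LTZ20], relying on that paper's diameter-reduction analysis and on approximate compaction. It stores a witness for every virtual edge and expands the witnesses backwards, using a randomized grouped-maximum routine built from hashed prefix tables. A second recovery algorithm, with its own depth bound, undoes the preprocessing.

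### What is new

The proof below uses no result from these papers. Three changes make it short.

1. **The middle vertex makes the shortcuts.** A vertex joins its neighbors to each other, instead of joining itself to the vertices at distance two. The processors that create these edges also suffice to undo them. One deterministic lemma (Lemma 1) then undoes the whole computation, including the preprocessing, and bounds the depth. No grouped-maximum routine or second recovery algorithm is needed.

2. **One weighted distance shrinks in every round.** Lemma 2 proves this by looking at two consecutive edges of a path. It replaces the coin-passing arguments of [BDELM19, LTZ20]. The algorithm maintains no auxiliary parent forest and does no pointer jumping.

3. **Processor allocation is allowed to fail.** Each vertex tries one random block of processors, and losing the block is treated like a hash collision (Lemma 3). No compaction is needed.

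Several ingredients are borrowed. The warm-up is Reif's random-mate contraction [Rei84]. Random leaders and doubly exponential budgets come from [ASSWZ18]. Vertex levels, relabeling to a higher-level neighbor, and weights exponential in the level come from [BDELM19]. Replacing sorting by hashing, and promoting a vertex after a collision, come from [LTZ20]. Recovering the forest backwards with integer ranks that grow by a constant factor per step is the idea of [LLY26]. The bypass case of Lemma 1 is essentially their rule.

## 2. Two operations and how to undo them

The current graph has a vertex set $U\subseteq\{1,\dots,n\}$ and an array of $O(M)$ *slots*. Each slot is empty or holds one edge. Initially the input edges fill the first $m$ slots. Every vertex and every slot has its own processor.

Loops are ignored, so a *neighbor* of $v$ is always different from $v$. A vertex is *live* if it has a neighbor.

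In $O(1)$ time, every vertex can pick a neighbor with a given constant-time testable property, together with an edge to it, or learn that there is none. To do this, each slot writes its index to each endpoint for which the other endpoint qualifies.

We change the graph by only two operations. Each takes $O(1)$ time.

**Move.** Every vertex $v$ picks $\pi(v)$, which is either $v$ itself or a neighbor. In the second case it also picks an edge to $\pi(v)$. The new vertex set is $\pi(U)$. Every edge $uv$ is replaced, in the same slot, by $\pi(u)\pi(v)$. The map is applied once, and we do not require $\pi(\pi(v))=\pi(v)$.

**Bypass.** Some vertices are *hubs*. A hub $x$ has a table of $s$ cells and $s^2$ unused slots of its own, where $s$ may depend on $x$. Each cell is empty or holds an edge from $x$ to a neighbor. For each pair of cells holding edges $xu$ and $xw$, the corresponding slot receives a new edge $uw$.

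A bypass does not change the components. A move sends each component $C$ into itself and sends walks to walks, so the new components are exactly the sets $\pi(C)$. Hence neither operation increases the diameter of a component, and a vertex that is live after an operation was live before it.

We save each intermediate graph, together with the choices and tables used. This costs $O(1)$ time and $O(M)$ shared words per operation.

A *ranking* of a graph gives every vertex an integer rank $f(v)\ge0$ such that:

- each component has exactly one vertex of rank $0$;
- each other vertex $v$ has a designated edge $e(v)$ to a vertex of smaller rank.

Following designated edges from $v$ reaches the rank-$0$ vertex of its component within $f(v)$ steps. So these edges form a rooted spanning forest of depth at most $\max f$.

**Lemma 1 (undoing).** *Let $H'$ arise from $H$ by a move or a bypass. Given a ranking of $H'$ with all ranks below $K$, where $K=n^{O(1)}$ is an integer, we can deterministically compute in $O(1)$ time a ranking of $H$ with all ranks below $3K$.*

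**Proof.** Let $(f,e)$ be the ranking of $H'$. We make *offers*, which are nonnegative integers, to the vertices of $H$. They will satisfy two conditions.

- Every vertex gets an offer, and exactly one vertex in each component is offered $0$.
- Every positive offer to $v$ names a *target* that gets a strictly smaller offer. The target is either $v$ itself or is joined to $v$ by a known edge of $H$.

Each vertex takes its least offer as its rank. If that offer is positive, its target is a different vertex of smaller rank, and we designate the edge to it. This gives a ranking of $H$. It remains to describe the offers.

*Move.* Consider $x\in\pi(U)$ with $f(x)>0$. In $H$, the slot of $e(x)$ held an edge $a_xc_x$ with $\pi(a_x)=x$ and $f(\pi(c_x))\le f(x)-1$. Make these offers:

| | recipient | offer | target |
|---|---|---|---|
| (a) | each $v\in U$ | $3f(\pi(v))+1$ | $\pi(v)$ |
| (b) | each $x\in\pi(U)$ | $3f(x)$ | $a_x$, if $f(x)>0$ |
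| (c) | $a_x$, for each $x$ with $f(x)>0$ | $3f(x)-1$ | $c_x$ |

The target in (a) gets a smaller offer from (b). The target in (b) gets a smaller offer from (c). The target in (c) gets from (a) the offer $3f(\pi(c_x))+1\le 3f(x)-2$.

When recipient and target differ, the edge joining them is, respectively, the edge picked by $v$ in the move, the edge picked by $a_x$ in the move, or $a_xc_x$. Zero is offered only to the rank-$0$ vertices of $H'$, and there is one of these in each component of $H$. A vertex $v$ gets at most three offers, since (c) can reach it only from $x=\pi(v)$. So it finds its least offer by itself.

*Bypass.* Make these offers:

| | recipient | offer | target |
|---|---|---|---|
| (d) | each $v\in U$ | $2f(v)$ | if $f(v)>0$: the other end of $e(v)$ when $e(v)$ is in $H$, and otherwise the hub that created $e(v)$ |
| (e) | each hub $x$, for each edge $xw$ in its table | $2f(w)+1$ | $w$ |

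The target in (e) gets the smaller offer $2f(w)$. For (d), write $e(v)=vw$, so that $f(w)\le f(v)-1$. If this edge is in $H$, the target $w$ gets $2f(w)<2f(v)$. Otherwise it was created by a hub $x$ whose table holds edges $xv$ and $xw$. Then $x$ is joined to $v$ and gets $2f(w)+1<2f(v)$. Again, zero is offered only to the rank-$0$ vertices of $H'$.

A hub has at most $s$ offers of type (e), and it has $s^2$ processors. These compare all pairs of offers and mark every offer that is larger than another. One concurrent write selects an unmarked offer, and the hub compares it with its offer (d).

In both cases all offers are below $3K$. ∎

It now suffices to shrink every component to a single vertex with $O(\log d+\lambda)$ operations.

## 3. The algorithm

Every vertex $v$ will have a *level* $\ell(v)$. Its *peers* are its neighbors of the same level. Higher levels will have fewer vertices, and so can afford larger tables.

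### Parameters

Let $T=7\lceil\log n\rceil$, which will be the limit on the number of rounds. Define:

- $N$, the largest power of two that is at most $M/T^2$;
- $b_0$, the least power of two that is at least $\max\{T^{10},(M/n)^{1/10}\}$;
- $b_{i+1}$, the largest power of two that is at most $b_i^{1.1}$;
- $q_i=N/b_i^7$, the intended bound on the number of live vertices of level $i$;
- $L$, the least $i$ with $q_i<1$;
- $R$, the least nonnegative multiple of $3$ with $n\,2^{-R/3}\le q_0/b_0$.

We will use the estimates
$$L=O(\lambda),\qquad 12L\le\log n,\qquad R=O(\lambda).\tag{1}$$

For the first, $\log b_i\ge20$ gives $\log b_{i+1}=\lfloor1.1\log b_i\rfloor\ge1.05\log b_i$. Also $\log b_0=\Omega(\log(2+m/n))$ and $\log N=O(\log n)$. Hence $L=O(\lambda)$. The second estimate follows because $n$ is large.

For the third, note that $nb_0/q_0\le 2T^2b_0^8\,n/M$. If $M/n\ge T^{100}$, this is at most $2^9T^2(M/n)^{-1/5}\le1$, so $R=0$. Otherwise $b_0\le2T^{10}$, so $R=O(\log\log n)$, and in this case $\lambda=\Theta(\log\log n)$.

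The parameters can be computed in $O(\lambda)$ time. Rounding to a power of two takes $O(1)$ time, with one processor testing each exponent.

### Blocks

For each round $t\le T$ and level $i<L$, reserve a *zone* of $N$ empty slots. This takes $TLN\le M$ slots in total.

Cut zone $(t,i)$ into $b_iq_i$ *blocks* of $b_i^6$ slots each. Give every block an owner cell and an empty table of $b_i^3$ cells. This layout is fixed in advance, and each processor finds its place in it by arithmetic on its index.

### One round

Round $t$ has four steps and takes $O(1)$ time. Peers are determined at the start of the round. All random choices are fresh and independent.

1. **Hash.** Each live vertex $v$, of level $i$, draws a uniform block of zone $(t,i)$ and a uniform value $h(v)\in\{1,\dots,b_i^3\}$. It writes its name to the block's owner cell, and the winner owns the block.

   For each owner $v$, every edge from $v$ to a peer $w$ is written to cell $h(w)$ of the block's table. A vertex is a *hub* if it owns a block and its peers have distinct $h$-values.

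2. **Promote.** Each live vertex of level $i$ becomes a *leader* with probability $1/b_i$. A live vertex is *promoted* if it is a leader, or if it is not a hub and none of its peers is a leader. Promotion raises its level by one.

3. **Bypass** with these hubs, using the slots of their blocks.

4. **Move.** Each vertex that now has a neighbor of higher level picks one as $\pi(v)$. Every other vertex sets $\pi(v)=v$.

To identify the hubs in Step 1, each edge reads back the cell it wrote to. It disqualifies $v$ if the edge stored there leads to a different peer. The table of a hub therefore holds one edge to each of its peers. After Step 3, the peers of a hub are pairwise adjacent.

### The stopping test

Call a vertex a *peak* if no neighbor has a larger name. Each non-peak with a peak neighbor picks one as $\pi(v)$, and every other vertex sets $\pi(v)=v$. The test *passes* if $\pi(u)=\pi(v)$ for every edge $uv$.

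The test takes $O(1)$ time and does not change the graph. It passes whenever every component is a clique.

### The whole algorithm

**A. Warm-up.** Perform the following move $R$ times. Every vertex flips a fair coin. Each tails vertex with a heads neighbor picks one as $\pi(v)$, and every other vertex sets $\pi(v)=v$.

**B. Rounds.** Set all levels to $0$ and repeat the following.

- If the stopping test passes, go to C.
- Otherwise, if $T$ rounds have been played or some live vertex has level $L$, report failure.
- Otherwise, play one round.

**C. Recovery.** Perform the move found by the test. Every component is now a single vertex, and we give it rank $0$. Undo all operations in reverse order by Lemma 1. Output the designated edges of the resulting ranking of $G$.

## 4. Analysis

Give each edge $uv$ the *length* $2^{-\ell(u)-\ell(v)}$. Let $\Phi$ be the largest distance, under these lengths, between two distinct nonadjacent vertices of the same component. If there is no such pair, every component is a clique, and we put $\Phi=0$.

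**Lemma 2 (progress).** *For all random choices and all outcomes of concurrent writes, a round reduces $\Phi$ to at most $\frac78\Phi$.*

**Proof.** Write $\ell$ and $\ell'$ for the levels before and after the round. We always have $\ell'(\pi(v))\ge\ell'(v)\ge\ell(v)$. Say that $v$ *rises* if $\ell'(\pi(v))>\ell(v)$.

Let $uv$ be any edge present after Step 3. Its image under $\pi$ has length at most $2^{-\ell(u)-\ell(v)}$, and at most half of that if $u$ or $v$ rises.

Suppose a live vertex $v$ does not rise. Then it was not promoted, and no neighbor has new level above $\ell(v)$. In particular, none of its peers was a leader. By the promotion rule, $v$ must be a hub. We have shown:

> $(\ast)$ A live vertex $v$ that does not rise is a hub, and $\ell(w)\le\ell(v)$ for all its neighbors $w$.

Now take a path $u,v,w$ with two edges in the old graph. We claim that the new graph has a walk from $\pi(u)$ to $\pi(w)$ of at most $3/4$ of its length. By symmetry assume $\ell(u)\le\ell(w)$, so that $uv$ carries at least half of the length.

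- If $u$ or $v$ rises, the length of $uv$ at least halves. The image of the path is then the required walk.
- If neither rises, $(\ast)$ gives $\ell(v)\le\ell(u)\le\ell(w)\le\ell(v)$. So $u$ and $w$ are peers of the hub $v$, and Step 3 adds the edge $uw$. Its image has at most half the length of the path.

This proves the claim.

Finally, let $\pi(x)$ and $\pi(y)$ be distinct nonadjacent vertices in one component of the new graph. Then $x$ and $y$ were distinct nonadjacent vertices in one component of the old graph. A shortest path $x=v_0,v_1,\dots,v_k=y$ there has $k\ge2$ edges and length $W\le\Phi$.

Consider its segments $v_{j-1},v_j,v_{j+1}$ for $0<j<k$. The segments with odd $j$ are edge-disjoint, and so are those with even $j$. Together they cover all edges of the path, so one of the two families has total length at least $W/2$.

Apply the claim to every segment in that family, and replace every other edge by its image. This gives a walk from $\pi(x)$ to $\pi(y)$ of length at most $W-\frac14\cdot\frac W2=\frac78W$. ∎

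**Lemma 3 (levels stay low).** *With probability at least $1-b_0^{-1/10}$, no live vertex ever has level $L$.*

**Proof.** Let $Y_0$ be the number of live vertices after the warm-up. In each warm-up move, a live vertex leaves the graph with probability at least $1/4$. Indeed, it leaves if it gets tails and one fixed neighbor gets heads, because no other vertex moves to a tails vertex. Therefore
$$\mathbb E\,Y_0\le n(3/4)^R\le n\,2^{-R/3}\le q_0/b_0 .$$
Markov's inequality gives $\Pr[Y_0>q_0]\le1/b_0$.

Next fix $i<L$ and write $b=b_i$. Condition on the history before a round that starts with at most $q_i$ live vertices of level $i$. Let $v$ be one of them, and let it have $k$ peers. If $v$ is promoted in this round, one of the following three events occurs. Each depends only on the fresh random choices, and not on which writes succeed.

- The vertex $v$ is a leader. This has probability $1/b$.
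- Another vertex draws the same block as $v$. This has probability at most $q_i/(bq_i)=1/b$.
- Two peers of $v$ have the same $h$-value, and no peer is a leader. Since $e^z\ge z^2/2$ for $z\ge0$, this has probability at most
$$\frac{k^2}{2b^3}\Bigl(1-\frac1b\Bigr)^k\le\frac1b\cdot\frac{(k/b)^2}{2}\,e^{-k/b}\le\frac1b .$$

Let $Y_{i+1}$ count the promotions from level $i$ in those rounds that start with at most $q_i$ live vertices of level $i$. There are at most $T$ rounds, so $\mathbb E\,Y_{i+1}\le3Tq_i/b_i$. By Markov's inequality,
$$\Pr[Y_{i+1}>q_{i+1}]\le\frac{3Tq_i}{b_iq_{i+1}}=\frac{3T\,b_{i+1}^7}{b_i^8}\le3T\,b_0^{-0.3}.$$

By the union bound, $Y_i\le q_i$ holds for all $0\le i\le L$, except with probability at most
$$b_0^{-1}+3TL\,b_0^{-0.3}\le T^2b_0^{-0.3}\le b_0^{-0.1}.$$

Suppose that all these inequalities hold. We show by induction that at most $q_i$ vertices are ever live at level $i$ after the warm-up. For $i=0$ this is $Y_0\le q_0$. If it holds for $i$, then $Y_{i+1}$ counts all promotions to level $i+1$, so it holds for $i+1$. Since $q_L<1$, no live vertex has level $L$. ∎

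**Proof of the Theorem.** The algorithm has $n$ vertices and at most $m+M$ slots, so it uses $O(m+n)$ processors. It performs $O(\log n)$ operations in every execution, so all ranks have $O(\log n)$ bits. By Lemma 1, any output is a rooted spanning forest made of input edges.

We have $b_0^{10.1}=b_0^{10}\,b_0^{0.1}\ge(M/n)\,T\ge M\log n/n$. So the event of Lemma 3 fails with probability at most $b_0^{-0.1}\le(M\log n/n)^{-1/101}$. Assume that it holds.

At the start of B, every edge has length $1$, so $\Phi\le d$. Put
$$t^*=6\bigl(\lceil\log d\rceil+2L\bigr).$$
We may assume $d\le n$, so $t^*\le T$ by (1). Suppose the algorithm plays $t^*$ rounds. Since $(7/8)^6<1/2$, Lemma 2 then gives $\Phi\le4^{-L}$. But every edge between live vertices has length greater than $4^{-L}$. Hence $\Phi=0$, every component is a clique, and the stopping test passes.

The algorithm therefore reaches C after at most $t^*$ rounds. By (1), the total number of operations is
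$$S\le R+2t^*+1=O(\log d+\lambda).$$
Each operation is performed and undone in $O(1)$ time. By Lemma 1, all final ranks are below $3^S$, so the forest has depth $2^{O(\log d+\lambda)}$. ∎

## 5. Remarks

**Memory.** On the event of Lemma 3, the saved history occupies $O((m+n)(\log d+\lambda))$ shared words. This is within the memory bound of [LLY26].

**Connectivity.** To label components, let each input vertex track its image under the moves, and skip the undoing. No history is needed, so the memory is $O(m+n)$. Lemmas 2 and 3 thus also reprove the $O(\log d+\lambda)$ connectivity theorem [LTZ20, Theorem 3].

**Bridges and blocks.** The algorithms of [LLY26] for bridges and biconnected blocks use their spanning-forest theorem only through its time, processor, probability and depth bounds. They apply unchanged to the forest constructed here.

## References

[ASSWZ18] A. Andoni, Z. Song, C. Stein, Z. Wang and P. Zhong. Parallel graph connectivity in log diameter rounds. FOCS 2018. arXiv:1805.03055.

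[BDELM19] S. Behnezhad, L. Dhulipala, H. Esfandiari, J. Łącki and V. Mirrokni. Near-optimal massively parallel graph connectivity. FOCS 2019. arXiv:1910.05385.

[CC22] S. Coy and A. Czumaj. Deterministic massively parallel connectivity. STOC 2022. arXiv:2108.04102.

[HZ01] S. Halperin and U. Zwick. Optimal randomized EREW PRAM algorithms for finding spanning forests. *Journal of Algorithms* 39, 2001.

[LLY26] B. Liu, S. C. Liu and S. Yang. Parallel spanning forest and biconnectivity for well-connected graph in sub-logarithmic time. arXiv preprint, November 2026.

[LTZ20] S. C. Liu, R. E. Tarjan and P. Zhong. Connected components on a PRAM in log diameter time. SPAA 2020. arXiv:2003.00614.

[Rei84] J. H. Reif. Optimal parallel algorithms for graph connectivity. Technical report, Harvard University, 1984.

[SV82] Y. Shiloach and U. Vishkin. An $O(\log n)$ parallel connectivity algorithm. *Journal of Algorithms* 3, 1982.
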